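\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\GG}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\kk}{\Bbbk}
\newcommand{\oo}{\mathfrak o}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\I}{\mathrm I}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}
\newcommand{\IV}{\mathrm{IV}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\divi}{div}

\begin{document}

\title[Abelian fibrations via elliptic surfaces]{Singular fibers of minimal $\delta$-regular abelian fibrations via elliptic surfaces}
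\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Y.-J.~Kim gave a Kodaira-type list of the fibers of minimal $\delta$-regular abelian fibrations over a curve. We give a short proof of this classification. In the main case, the functions killed by $n-1$ commuting vector fields define a minimal elliptic surface, and all types and multiplicities are read off from that surface. Two of the isomorphisms in Kim's statement are false as written. We give counterexamples and prove the corrected statement. The list of types and multiplicities is unchanged.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the work of Kodaira \cite{Kod}, a non-multiple fiber of a minimal elliptic surface is either semistable, of type $\I_r$, or one of the \emph{unstable curves} of Table~\ref{tab:curves}. Matsushita \cite{Mat} and Hwang--Oguiso \cite{HO09,HO11} found similar lists for general singular fibers of Lagrangian fibrations. Kim \cite{Kim} recently replaced the symplectic form by a condition on the N\'eron model. The purpose of this article is to deduce his classification from the theory of elliptic surfaces.

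\begin{table}[ht]
\begin{tabular}{|c||c|c|c|c|c|}\hline
Type & $\II,\II^*$ & $\III,\III^*$ & $\IV,\IV^*$ & $\I_r^*$, $r$ even & $\I_r^*$, $r$ odd\\ \hline
$\Phi$ & $0$ & $\ZZ/2$ & $\ZZ/3$ & $(\ZZ/2)^2$ & $\ZZ/4$\\ \hline
$d$ & $6$ & $4$ & $3$ & $2$ & $2$\\ \hline
\end{tabular}
\medskip
\caption{Unstable curves, their component groups $\Phi$, and the least degree $d$ of a semistable base change.}\label{tab:curves}
\end{table}

Let $S$ be a Dedekind scheme and $s$ a closed point whose residue field $\kk$ is algebraically closed of characteristic $0$. Let $f:X\to S$ be flat and projective, with generic fiber a torsor under an abelian variety of dimension $n\ge2$. Write $P$ for the N\'eron model of this abelian variety and
\[0\to L\to P_s^\circ\to A\to0\]
for the Chevalley sequence, with $L$ connected affine and $A$ abelian. One calls $f$ \emph{minimal} if $X$ is terminal and $K_X$ is numerically $f$-trivial, and \emph{$\delta$-regular} if $\dim L\le1$. Write $X_s=mF$, where $m$ is the greatest common divisor of the multiplicities of the components.

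We use the following terms. \emph{Type $\I_0$} means an abelian variety of dimension $n$. A \emph{cycle} of length $R\ge1$ consists of $\PP^1$-bundles $E_i$, $i\in\ZZ/R$, over an abelian variety of dimension $n-1$, with disjoint sections $0_i,\infty_i$, glued by $\infty_i=0_{i+1}$. It has \emph{type $\I_R^k$} if $k\mid R$ and $E_i\cong E_{i+k}$ for all $i$; we put $\I_R=\I_R^1$. A scheme \emph{has the shape of} another if some bijection between their closed points matches the irreducible components and pairs points with isomorphic complete local rings. The \emph{type of $P$} is the type of the central fiber of the minimal model of its generic fiber.

\begin{theorem}\label{thm:main}
Let $f$ be minimal and $\delta$-regular.
\begin{enumerate}
\item \textup{(Semistable)} If $m=1$ and $L\ne\GG_a$, then $F$ has type $\I_r$ for some $r\ge0$.

\item \textup{(Unstable)} If $m=1$ and $L=\GG_a$, then $F$ has the shape of $(C\times A)/G$. Here $C$ is an unstable curve and $G\subset\Phi$ acts faithfully by translations on each factor. Its type is written $(\text{type of }C)/|G|$.

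\item \textup{(Multiple)} If $m>1$, then $F$ is one of the following.
\begin{itemize}
\item $(\I_0,\I_R^k)$ A scheme of type $\I_0$ or $\I_R^k$.
\item $(\I_0^+)$ A free $\ZZ/d$-quotient of an abelian variety, with $d=2,3,4,6$.
\item $(\I_R^\pm)$ The quotient of a cycle of type $\I_{2R}^{m/2}$ by a free involution taking $E_i$ to $E_{-i}$ (sign $+$) or $E_{1-i}$ (sign $-$). It may be followed by a free quotient by $\ZZ/2$ or, for the sign $+$, by $\ZZ/4$ or $(\ZZ/2)^2$.
\item $(\II,\dots)$ A scheme with the shape of $(C\times A)/(\mu_m\times G)$, with $C,G$ as in \textup{(2)} and $C$ not of type $\I_R^*$, $R\ge1$. The group $\mu_m$ acts faithfully on each factor, by translations on $A$ and preserving every component of $C$.
\item $(\I_R^*)$ The same with $C$ of type $\I_R^*$, $R\ge1$. The non-reduced components of $(C\times A)/\mu_m$ are supported on $\PP^1$-bundles $E_0,\dots,E_R$ over $A/\mu_m$, and $E_i\cong E_j$ over $A/\mu_m$ exactly when $i\equiv\pm j\pmod m$.
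\item $(\I_0^*\textup{-a},\dots)$ A scheme with the shape of one of the six free quotients $(C\times A)/H$ in Table~\ref{tab:extra}.
\end{itemize}
The multiplicity and the type of $P$ are as in Tables~\ref{tab:multiple} and~\ref{tab:extra}.

\item In \textup{(2)} and \textup{(3)}, $F$ is isomorphic to the stated quotient, except when both of the following hold.
\begin{itemize}
\item The Chevalley sequence does not split.
\item Either $m=1$, or $P$ has type $\II$ and $m\le5$, or type $\III$, $\III/2$ and $m\le3$, or type $\IV$, $\IV/3$ and $m=2$.
\end{itemize}
When both hold, $F$ is isomorphic to no such quotient.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\begin{tabular}{|c|c|c|}\hline
Type of $F$ & Restrictions & Type of $P$\\ \hline\hline
$\I_0$ & none & $\I_0$\\ \hline
$\I_R^k$ & $k\mid m$, $R=kr$, $r\ge1$ & $\I_r$\\ \hline
$\I_0^+$ & $d\mid m$ & unstable with this $d$, not $\I_{\ge1}^*/g$\\ \hline
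$\I_R^+/g$ & $m=2k$, $R=kr$, $r\ge1$ & $\I_r^*/g$\\ \hline
$\I_R^-/g$, $g\le2$ & $m=2k$, $R=kr$, $r\ge1$ & $\I_r^*/2g$\\ \hline
$\II$, $\II^*$ & $m\equiv\pm1\bmod6$ & $\II$, $\II^*$\\ \hline
$\III/g$, $\III^*/g$ & $2\nmid m$ & $\III/g$, $\III^*/g$\\ \hline
$\IV/g$, $\IV^*/g$ & $3\nmid m$ & $\IV/g$, $\IV^*/g$\\ \hline
$\I_R^*/g$ & $2\nmid m$, $R=mr$, $r\ge0$ & $\I_r^*/g$\\ \hline
\end{tabular}
\medskip
\caption{Multiple fibers. Here $g$ divides $|\Phi|$.}\label{tab:multiple}
\end{table}

\begin{table}[ht]
\small
\begin{tabular}{|c||c|c|c|c|c|}\hline
Type of $F$ & $C$ & $H$ & Permutation & $m$ & Type of $P$\\ \hline\hline
$\I_0^*$-a & $\I_0^*$ & $\mu_m$ & $(12)$ & $2\bmod4$ & $\III$, $\III^*$\\ \hline
$\I_0^*$-a$/2$ & $\I_0^*$ & $\mu_m\times\ZZ/2$ & $(12)$, $(34)$ & $2\bmod4$ & $\III/2$, $\III^*/2$\\ \hline
$\I_0^*$-b & $\I_0^*$ & $\mu_{2m}$ & $(1234)$ & $2\bmod4$ & $\III/2$, $\III^*/2$\\ \hline
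$\I_0^*$-c & $\I_0^*$ & $\mu_m$ & $(123)$ & $3\bmod6$ & $\II$, $\II^*$\\ \hline
$\IV$-a & $\IV$ & $\mu_m$ & $(12)$ & $\pm2\bmod6$ & $\II$, $\II^*$\\ \hline
$\IV^*$-a & $\IV^*$ & $\mu_m$ & $(12)$ & $\pm2\bmod6$ & $\II$, $\II^*$\\ \hline
\end{tabular}
\medskip
\caption{The six additional types. The generators of $H$ translate $A$ and permute the reduced components of $C$ as shown.}\label{tab:extra}
\end{table}

The list and the tables are due to Kim. Theorem~\ref{thm:main} gives every assertion of \cite[Theorem~1.1]{Kim} except two, and these two are false as written.

First, Kim asserts an isomorphism in all cases of (2) and (3). This rests on his claim that the Chevalley sequence always splits when $L=\GG_a$ \cite[Theorem~1.2(2a)]{Kim}. The Jacobian of a genus two curve acquiring a cusp contradicts both statements (Example~\ref{ex:cusp}). Part (4) determines exactly when the isomorphism holds.

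Second, Kim states that in the case $(\II,\dots)$ the scheme $F$ is isomorphic to a non-multiple unstable fiber. The action of $\mu_m$ on $C$ cannot be dropped (Example~\ref{ex:twist}).

\subsection{Strategy of the proof}
In \S\ref{sec:models} we obtain from $\Lie P$ a set of $n-1$ commuting vector fields on $X$ that are independent at every point. Formally locally, they split $X$ into a surface and a smooth factor. If $L=\GG_m$, the two torus weights on this surface are opposite, which settles the classification (\S\ref{sec:semi}).

If $L=\GG_a$, we show in \S\ref{sec:surface} that the local surfaces form a single minimal elliptic surface. Its structure sheaf consists of the formal functions killed by the vector fields. The construction is compatible with base change and with translations, so it describes $X$ and $P$ by one elliptic curve. What remains is a calculation with that curve (\S\ref{sec:class}). We need no intersection matrices, conductor computations, Albanese morphisms or dual N\'eron models. Examples are in \S\ref{sec:examples}.

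Several ideas come from earlier work. The local product structure given by commuting vector fields is due to Hwang--Oguiso in the Lagrangian case; see \cite{HO09} and \cite[Proposition~2.5]{HO11}. They also imitate the stable reduction of an elliptic surface in higher dimension \cite[\S4]{HO11}, after classifying the configurations of curves. Here the surface is constructed first and the configurations follow. Degenerations of abelian varieties were applied to this problem in \cite{Mat}. The preliminaries in \S\ref{sec:models} largely follow \cite[\S2]{Kim} and are proved again; no result of \cite{Kim} is assumed.

\section{Models and delta-regularity}\label{sec:models}

Completion at $s$ preserves minimality, the N\'eron model and the central fiber. We therefore take $S=\Spec\oo$, where $\oo=\kk[[t]]$ has fraction field $K$. The finite extensions of $K$ are the cyclic extensions $K_j=\kk((t^{1/j}))$, with rings of integers $\oo_j$. We write $\sigma$ for compatible generators of their Galois groups and for the automorphisms they induce. Translation by $b$ is $\tau_b$. For a scheme over $\oo_j$, the subscript $s$ denotes the fiber $t^{1/j}=0$.

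We quote the following general results.
\begin{itemize}
\item[(Q1)] A torsor under an abelian variety over $K_j$ has a projective minimal model, and any two are isomorphic in codimension one. The identity component of the N\'eron model acts on each of them. If a minimal model of the abelian variety itself is regular, then its smooth locus is the N\'eron model \cite[16.4, 16.5, Theorem~17, Corollary~2]{Kol}.
\item[(Q2)] The closed fibers of a projective birational morphism onto a regular projective $\oo$-scheme are connected by chains of rational curves. Indeed, by Hironaka the morphism is dominated by a sequence of blowups with regular centers.
\item[(Q3)] Any proper subset of the components of the central fiber of a normal flat projective curve over $\oo_j$ can be contracted, giving another such curve \cite[6.7, Proposition~4]{BLR}.
\item[(Q4)] A homomorphism $\GG_m\to P_s$ lifts uniquely over each $\oo/t^i$ \cite[IX, 3.6]{SGA}.
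\end{itemize}
We also use the semistable reduction theorem \cite[7.4]{BLR}, the theorem on formal functions and Grothendieck's algebraization theorems \cite[4.1.5, \S5]{EGA}.

Let $P_j$ be the N\'eron model and $Y_j$ a minimal model of $P_{K_j}$. A \emph{model} will mean a normal flat projective $\oo_j$-scheme whose generic fiber is a $P_{K_j}$-torsor and to which the action of $P^\circ$ extends. Minimal models qualify, by (Q1) and the map $P\otimes\oo_j\to P_j$.

\subsection{Orbits and vector fields}

\begin{lemma}\label{lem:stab}
Let $W$ be a model and $x\in W_s$ a closed point. No nonzero torsion point of the stabilizer of $x$ in $P_s^\circ$ acts trivially on $T_xW_s$. The stabilizer is affine. Consequently, each orbit has dimension $n$ or is an abelian variety of dimension $n-1$.
\end{lemma}
\begin{proof}
A torsion point lifts to a torsion section $b$ of $P^\circ$ by Hensel's lemma. Suppose that $\tau_b$ fixes $x$ and acts trivially on $T_xW_s$. It fixes $t^{1/j}$ and has finite order, so it acts trivially on $\mathfrak m_x/\mathfrak m_x^2$, and then on $\cO_{W,x}$. Hence $b=0$. The kernel of the representation of the stabilizer on $T_xW_s$ is thus torsion-free, and so is a vector group. It follows that the stabilizer is affine, with identity component $0$ or $L$.
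\end{proof}

\begin{lemma}\label{lem:unique}
The minimal model of a $P_{K_j}$-torsor is regular and unique. In particular, $\sigma$ and the translations by $P(K_j)$ act on $Y_j$, and the smooth locus of $Y_j$ is $P_j$.
\end{lemma}
\begin{proof}
The singular locus is invariant and has dimension at most $n-2$, so it is empty. Given two minimal models $W,W'$, let $U\cong U'$ be the largest open sets that they share. The complements are invariant of dimension at most $n-1$, so they are disjoint unions of abelian varieties. The fiber of the graph over a point of $W\setminus U$ lies in $W'\setminus U'$, which has no rational curves. By (Q2) it is a point. So the birational map is a morphism, and so is its inverse.
\end{proof}

If $L\ne0$, choose a basis $\partial_1,\dots,\partial_{n-1},\xi$ of the $\oo$-module $\Lie P$ such that $\xi$ reduces to a generator of $\Lie L$. These give commuting vertical vector fields on every model $W$. A superscript $\partial$ denotes the joint kernel of the $\partial_i$. By Lemma~\ref{lem:stab}, the $\partial_i$ are independent at each closed point $x$. Lemma~\ref{lem:slice} then gives
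\begin{equation}\label{eq:slice}
\hat\cO_{W,x}=B[[y_1,\dots,y_{n-1}]],\qquad B=\hat\cO_{W,x}^{\,\partial}\supset\oo_j,\qquad\partial_i=\partial/\partial y_i.
\end{equation}
If $W$ is regular, then $B\cong\kk[[z,w]]$.

Let $\eta$ be the invariant $n$-form on the generic fiber with $\eta(\partial_1,\dots,\partial_{n-1},\xi)=1$. On a minimal model its divisor is vertical and numerically trivial. By Zariski's lemma it is a rational multiple of the central fiber. Restricting to $P_j\subset Y_j$, we find
\begin{equation}\label{eq:c}
\divi_{Y_j}\eta=-c_jY_{j,s},\qquad c_j=\operatorname{length}\bigl(\Lie P_j/(\Lie P\otimes\oo_j)\bigr).
\end{equation}

\subsection{Multiplicity}
The next lemma combines \cite[III.9.1]{BHPV} with an observation of Campana \cite[Remarque~1.3]{Cam}.

\begin{lemma}\label{lem:cover}
There is $b\in P(K_m)$ such that $\varphi=\tau_b\sigma$ generates a free $\mu_m$-action on $Y_m$, with $X=Y_m/\varphi$ and $F=Y_{m,s}/\varphi$. This action commutes with that of $P^\circ$.
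\end{lemma}
\begin{proof}
Locally $t=vh^m$, where $v$ is a unit and $h$ is an equation of $F$. The normalization $X'$ of $X\otimes\oo_m$ is obtained by adjoining $v^{1/m}$. It is therefore an \'etale $\mu_m$-cover of $X$, hence minimal, and $X'_s$ is the preimage of $F$.

A component of $X'_s$ of multiplicity $e$ has a transversal multisection of degree $e$. So $e$ kills the class of the generic fiber in $H^1(K_m,P_{K_m})$. These numbers $e$ have greatest common divisor $1$. The torsor is thus trivial and $X'\cong Y_m$. The descent datum of a torsor differs from $\sigma$ by a translation.
\end{proof}

\section{Classification of semistable and semistable-like fibers}\label{sec:semi}

\begin{theorem}\label{thm:semi}
If $L=0$, then $F$ and $P$ have type $\I_0$. If $L=\GG_m$, then $P$ has type $\I_r$ with $r\ge1$, and $F$ has type $\I_{kr}^k$ for some $k\mid m$.
\end{theorem}
\begin{proof}
If $L=0$, all orbits are abelian varieties of dimension $n$. The connected set $X_s$ is then a single orbit, and likewise for $Y_{1,s}$. Assume now $L=\GG_m$.

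\emph{The local equation.} Let $x\in X_s$ be fixed by $\GG_m$. By (Q4), $\GG_m$ acts on all infinitesimal neighborhoods of $x$ in $X$, preserving $t$, $\eta$ and the $\partial_i$. In \eqref{eq:slice}, choose the coordinates $z,w$ of $B$ to be eigenvectors. A power of $\eta$ times a power of $t$ is an invariant generator of a power of $\omega_{X/S}$. Hence the weights on $T_xX$ add up to zero. The $\partial_i$ have weight zero, so $z$ and $w$ have opposite weights. These are nonzero by Lemma~\ref{lem:stab}. As $t\in B$ is invariant, it lies in $\kk[[zw]]$. After multiplying $z$ by an invariant unit,
\[t=(zw)^\mu\quad\text{for some }\mu\ge1.\]

\emph{The cycle.} The fixed locus is locally $z=w=0$. Every other orbit has dimension $n$, so it is open in $(X_s)_{\rm red}$. Components that meet have equal multiplicities. Therefore $\mu=m$, and $F$ is reduced, with two transversal branches along the fixed locus and no other singularities.

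Let $E$ be the normalization of a component. It is smooth and has a dense orbit $O$. The map from $O$ to the abelian variety $O/\GG_m$ extends to $E$, by Weil's extension theorem. Its fibers are all isomorphic, so they are smooth compactifications of $\GG_m$. Thus $E$ is a $\PP^1$-bundle whose fixed locus consists of two sections $0$ and $\infty$. Since the weights are opposite, each double point joins a $0$-section to an $\infty$-section. As $F$ is connected, it is a cycle. An automorphism commuting with $\GG_m$ preserves its orientation, and so rotates it.

\emph{The period.} This applies in particular to $Y_{1,s}$; let $r$ be its length. Each component meets a section, so $P(K)$ permutes the components transitively. Hence $P$ has type $\I_r$.

After a base change of degree $j$, the local equation $zw=t$ becomes $zw=u^j$. Blowing up the singular locus repeatedly gives a crepant resolution, which inserts $j-1$ components at each link of the cycle. So $Y_{j,s}$ has length $jr$.

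The automorphism $\varphi$ induces a rotation of $Y_{m,s}$ of some order $l$ dividing $m$. Put $k=m/l$. Then $F$ has length $kr$, and its bundles $E_i$ are the quotients by $\varphi^l$ of those of $Y_{m,s}$. Take a point of $P(K_l)$ that meets the component of $Y_{l,s}$ next to the identity component. Its translation rotates $Y_{m,s}$ by $k$ steps and commutes with $\varphi^l$. Hence $E_i\cong E_{i+k}$.
\end{proof}

\section{The transversal elliptic surface}\label{sec:surface}

In this section and the next, $L=\GG_a$. The groups $P^\circ(\oo)$, $P_s^\circ$ and $A$ then have the same torsion. So a torsion point $a\in A$ defines a translation $\tau_a$ of every model. Given an elliptic curve $\cE$ over $K$, we write $Z_j$ for the minimal regular model of $\cE_{K_j}$ and $C_j$ for its central fiber.

\begin{theorem}\label{thm:product}
There are an elliptic curve $\cE$ over $K$ with additive reduction, a finite group $G$ embedded in both $\cE(K)$ and $A$, and points $\beta\in\cE(K_m)$ and $a\in A$, with the following properties.
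\begin{enumerate}
\item We have $ma\in G$, and $\theta=\tau_\beta\sigma$ satisfies $\theta^m=\tau_{ma}$ on $Z_m$. The abelian group $H$ generated by the diagonal action of $G$ and by $\tilde\varphi=(\theta,\tau_a)$ acts freely on $C_m\times A$.
\item $F$ has the shape of $(C_m\times A)/H$, and $Y_{1,s}$ has the shape of $(C_1\times A)/G$.
\item The isomorphism criterion of Theorem~\ref{thm:main}\textup{(4)} holds for $(C_m\times A)/H$.
\end{enumerate}
\end{theorem}

\subsection{Construction of the surface}
Let $N$ be the least multiple of $m$ such that $P_{N,s}^\circ$ is semiabelian. A hat with subscript $/T$ denotes formal completion along a closed set $T$.

\begin{proposition}\label{prop:surface}
There are a finite subgroup $G\subset A$ and an elliptic curve $\cE$ over $K$ such that the following holds for every $j\mid N$.
\begin{enumerate}
\item There is a $\sigma$-invariant, $P_s^\circ$-equivariant map of closed points $p_j:Y_{j,s}\to A/G$. Its fiber $\Gamma_j=p_j^{-1}(0)$ is a closed connected curve through the origin. For $b\in P(K_j)$, the difference $p_j\tau_b-p_j$ is constant.
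\item The ringed space $(\Gamma_j,\hat\cO_{Y_j/\Gamma_j}^{\,\partial})$ is the formal completion of $Z_j$ along $C_j$, compatibly with $\sigma$. Moreover $\hat\cO_{Z_j,x}=\hat\cO_{Y_j,x}^{\,\partial}$ for closed points $x\in\Gamma_j$.
\item $\xi$ induces a nonzero vector field on $\cE$. The dual $1$-form $\eta'$ has divisor $-c_jC_j$ on $Z_j$.
\item If $P_{j,s}^\circ$ is not semiabelian, then $C_j$ is unstable.
\end{enumerate}
\end{proposition}

The map $p_j$ is not claimed to be a morphism. We first work on a model where it becomes one.

\begin{proof}
\emph{Step 1: the semistable fiber.} The homomorphism $P_s^\circ\to P_{N,s}$ kills $\GG_a$. So $A$ acts on $Y_{N,s}$, with finite stabilizers by Lemma~\ref{lem:stab}. In particular $P_N$ is $\delta$-regular. Lemma~\ref{lem:induce} gives $Y_{N,s}=(D\times A)/G$, where $D$ is a connected $\sigma$-stable curve through the origin. Let $p:Y_{N,s}\to A/G$ be the equivariant morphism with fiber $D$ over $0$. It is $\sigma$-invariant.

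For $b\in P(K_N)$, the difference $p\tau_b-p$ is constant. This is clear if $Y_{N,s}$ is an abelian variety. Otherwise it is a cycle by Theorem~\ref{thm:semi}, and the fibers of $p$ are the maximal connected unions of rational curves. Then $\tau_b$ permutes these fibers, and it commutes with $A$, which gives the claim.

\emph{Step 2: a common model.} Let $W$ be the normalization of the closure of $P_{K_N}$ in the fiber product over $\oo$ of the $Y_j$, $j\mid N$. It is a model over $\oo_N$ with an action of $\sigma$ and with projections $\pi_j:W\to Y_j$. Put $\Delta_j=\Gal(K_N/K_j)$. Then $W/\Delta_j\to Y_j$ is birational.

The morphism $p\pi_N$ descends to the closed subscheme $W_s/\Delta_j$ of $W/\Delta_j$, and there it contracts all rational curves. By (Q2), it is constant on the fibers of $\pi_j$. This defines $p_j$. Explicitly, $p_j(x)=p(x')$ whenever $(x',x)$ lies in the closed graph of $Y_N\dashrightarrow Y_j$. This graph is preserved by $P(K_j)$, so $p_j\tau_b-p_j$ is constant.

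Let $\Gamma\subset W_s$ be the scheme-theoretic fiber of $p\pi_N$ over $0$. It is a curve, by equivariance. It is connected, because $D$ and the fibers of $\pi_N$ are. As sets, $\Gamma_j=\pi_j(\Gamma)$ and $\Gamma=\pi_j^{-1}(\Gamma_j)$. Finally, $\Gamma_j$ is not a point, since it is $\GG_a$-stable and its translates cover $Y_{j,s}$. This proves (1).

\emph{Step 3: the surface attached to $W$.} Locally on $W$, lift the pullbacks of local parameters of $A/G$ at $0$ to functions $y_1,\dots,y_{n-1}$. The ideal of $\Gamma$ is $(t^{1/N},y)$. By equivariance, the matrix $(\partial_iy_l)$ is invertible along $\Gamma$. By Lemma~\ref{lem:slice}, on a small affine open set of $\Gamma$,
\begin{equation}\label{eq:W}
\hat\cO_{W/\Gamma}=B[[y]],\qquad B=\hat\cO_{W/\Gamma}^{\,\partial}\cong\hat\cO_{W/\Gamma}/(y).
\end{equation}
Hence $(\Gamma,\hat\cO_{W/\Gamma}^{\,\partial})$ is a flat formal scheme over $\oo_N$ whose central fiber is the projective curve $\Gamma$. Ample line bundles lift, as $H^2(\Gamma,\cO_\Gamma)=0$. So it is the completion of a flat projective curve $Z$ over $\oo_N$, on which $\sigma$ and $G$ act. By \eqref{eq:W}, $Z$ is normal because $W$ is. Completing \eqref{eq:W} further gives
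\begin{equation}\label{eq:T}
\hat\cO_{W/T}^{\,\partial}=\hat\cO_{Z/T}\quad\text{for every closed }T\subset\Gamma.
\end{equation}

\emph{Step 4: descent to $Y_j$.} The central fiber of $Z/\Delta_j$ has underlying space $\Gamma/\Delta_j$, which maps onto $\Gamma_j$ with connected fibers. Using (Q3), contract the components that this map contracts, and call the result $Z'_j$. Its central fiber is homeomorphic to $\Gamma_j$, and $\pi'_j:Z\to Z'_j$ agrees with $\pi_j$ on the space $\Gamma$. By normality,
\[\cO_{Y_j}=(\pi_{j*}\cO_W)^{\Delta_j},\qquad\cO_{Z'_j}=(\pi'_{j*}\cO_Z)^{\Delta_j}.\]
Let $T\subset\Gamma_j$ be closed, with preimage $T'\subset\Gamma$. The $\partial_i$ commute with $\Delta_j$. The theorem on formal functions and \eqref{eq:T} therefore give
\[\hat\cO_{Y_j/T}^{\,\partial}=\bigl(\pi_{j*}\hat\cO_{W/T'}^{\,\partial}\bigr)^{\Delta_j}=\bigl(\pi'_{j*}\hat\cO_{Z/T'}\bigr)^{\Delta_j}=\hat\cO_{Z'_j/T}.\]
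Taking $T=\Gamma_j$ and $T=\{x\}$ proves (2) with $Z'_j$ in place of $Z_j$. By \eqref{eq:slice}, $Z'_j$ is regular, and it is smooth at $x$ exactly when $Y_j$ is.

\emph{Step 5: minimality.} Since $\xi$ commutes with the $\partial_i$, it induces compatible vertical vector fields on the completions of the $Z'_j$, hence on the $Z'_j$. Fix a closed point $x\in\Gamma_j$. Write $B=\hat\cO_{Z'_j,x}=\kk[[z,w]]$ and $u=t^{1/j}$. As $\xi$ kills $u$,
\[\xi|_B=h\,(u_w\partial_z-u_z\partial_w)\quad\text{for some }h\in\operatorname{Frac}B.\]
In the coordinates \eqref{eq:slice}, the product $\partial_1\wedge\dots\wedge\partial_{n-1}\wedge\xi$ depends only on $\xi|_B$. So $h\ne0$ and, up to sign,
\[\eta=\frac1h\,\frac{dz\wedge dw\wedge dy_1\wedge\dots\wedge dy_{n-1}}{du},\qquad\eta'=\frac1h\,\frac{dz\wedge dw}{du}.\]
The factors after $1/h$ generate the relative dualizing modules of $Y_j$ and $Z'_j$ at $x$. Thus \eqref{eq:c} gives $\divi\eta'=-c_jZ'_{j,s}$.

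The surface $Z'_j$ is connected, and it has a section because it is smooth at the origin. Being regular with trivial dualizing sheaf, it is the minimal model of an elliptic curve. Let $\cE$ be the generic fiber of $Z'_1$. The generic fiber of $Z'_j$ is $Z_{K_N}/\Delta_j=\cE_{K_j}$, by Galois descent. So $Z'_j=Z_j$, which proves (2) and (3).

For (4), take a subgroup $\GG_a\subset P_{j,s}$. The homomorphism $P_j\otimes\oo_N\to P_N$ sends it to the origin, so it lies in $\Gamma_j$. Restriction of functions in (2) gives a bijective morphism $(\Gamma_j)_{\rm red}\to C_j$. The smooth locus of $C_j$ thus receives a nonconstant morphism from the affine line. This is impossible for a semistable curve.
\end{proof}

\subsection{Recovering the central fiber}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Take $\cE$ and $G$ from Proposition~\ref{prop:surface}. Its part (4) shows that $\cE$ has additive reduction.

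\emph{The group.} An $\oo$-automorphism of $Y_m$ that preserves $\Gamma_m$ and commutes with $P^\circ$ induces an automorphism of $Z_m$ preserving $\xi$. If it is $\oo_m$-linear, the induced automorphism is therefore a translation. So $G$ acts on $Z_m$ by translations commuting with $\sigma$. It acts freely on the orbit of the origin, so this embeds $G$ in $\cE(K)$. The same embedding gives its action on $Z_1$, since both actions come from $Z$.

Let $\varphi=\tau_b\sigma$ be as in Lemma~\ref{lem:cover}. Then $p_m\varphi=p_m-a$ for some $a\in A$. As $\varphi^m=1$, we have $ma\in G$, so $a$ is torsion. The automorphism $\theta=\tau_a\varphi$ preserves $\Gamma_m$ and satisfies $\theta^m=\tau_{ma}$. Since $\theta\sigma^{-1}$ is $\oo_m$-linear, $\theta$ acts on $Z_m$ as $\tau_\beta\sigma$ for some $\beta$.

\emph{The shape.} The group $\GG_a(\kk)$ is divisible. Hence $P_s^\circ(\kk)\to A(\kk)$ has a section $\iota$ as a map of abstract groups. Identify the points of $C_m$ and $\Gamma_m$, and set
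\[\Psi:(C_m\times A)(\kk)\to Y_{m,s}(\kk),\qquad\Psi(x,y)=\iota(-y)\cdot x.\]
By the equivariance of $p_m$, this is surjective and its fibers are the $G$-orbits. Also $\Psi\tilde\varphi=\varphi\Psi$. Since $\varphi$ generates a free action, so does $H$. This proves (1).

By \eqref{eq:slice} and Proposition~\ref{prop:surface}(2), $\Psi$ pairs points with isomorphic complete local rings. A component $\Gamma'$ of $\Gamma_m$ is $\GG_a$-stable. So $\Psi(\Gamma'\times A)$ is the image of the proper variety $P_s^\circ\times^{\GG_a}\Gamma'$, and it is closed and irreducible. Therefore $\Psi$ matches the components of $(C_m\times A)/G$ and $Y_{m,s}$. Dividing by $\varphi$ gives the first claim of (2). The same argument with $\Gamma_1$ gives the second.

\emph{The isomorphism.} If $c_m>0$, then $P_s^\circ\to P_{m,s}$ has a kernel of positive dimension, which contains $\GG_a$ by Lemma~\ref{lem:stab}. Hence $A$ acts algebraically on $Y_{m,s}$ if $c_m>0$. It also does so if the Chevalley sequence splits, and we then take $\iota$ algebraic. Assume one of these conditions.

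There is an equivariant morphism $q:Y_{m,s}\to A/\Lambda$, with $\Lambda$ finite, that contracts $\Gamma_m$. If $N=m$, take $q=p$. Otherwise $C_m$ is unstable, so $\Gamma_m$ is a connected union of rational curves and any $q$ from Lemma~\ref{lem:induce} will do. A fiber of $q$ is a finite disjoint union of translates of $\Gamma_m$. Let $D'$ be the connected component of the scheme-theoretic fiber that is supported on $\Gamma_m$. Then $Y_{m,s}=(D'\times A)/G$ by Lemma~\ref{lem:induce}.

Restriction of functions gives a bijective morphism $D'\to C_m$. It is an isomorphism on complete local rings, by Lemma~\ref{lem:slice} applied to local parameters of $A/\Lambda$. So it is an isomorphism. In particular $H^0(\cO_{D'})=\kk$, so $q$ maps the scheme $\theta(D')$ to a reduced point. Hence $\theta(D')=D'$. Thus $\Psi$ is a morphism and induces $(C_m\times A)/H\cong F$.

Conversely, suppose that $c_m=0$ and that $F$ is a free quotient of the product of an unstable curve and an abelian variety. Then the smooth locus of $F$ contains a complete subvariety of dimension $n-1$. So does its finite cover $P_{m,s}$. So does $P_s^\circ$, because $P_s^\circ\to P_{m,s}^\circ$ is an isogeny when $c_m=0$. After translation to the origin, this subvariety generates an abelian subvariety of dimension $n-1$. That subgroup meets $\GG_a$ trivially, so it splits the Chevalley sequence.

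It remains to decide when $c_m=0$. Let $y^2=x^3+a_4x+a_6$ be a minimal equation of $\cE$, and $v$ the valuation of $K$. Since $c_1=0$, Proposition~\ref{prop:surface}(3) shows that $\eta'$ is a unit times $dx/y$. It also shows that $c_m=0$ exactly when this equation stays minimal over $\oo_m$, that is, when $mv(a_4)<4$ or $mv(a_6)<6$. The pair $(v(a_4),v(a_6))$ is $(\ge1,1)$ in type $\II$, $(1,\ge2)$ in type $\III$, $(\ge2,2)$ in type $\IV$, and $(\ge2,\ge3)$ in the starred types. The conditions are therefore $m\le5$, $m\le3$, $m\le2$ and $m=1$, respectively.
\end{proof}

\section{Classification of the remaining fibers}\label{sec:class}

We finish the proof of Theorem~\ref{thm:main} by listing the possibilities for $C=C_m$ and $H$ in Theorem~\ref{thm:product}. In every case, $P$ has type $(\text{type of }\cE)/|G|$.

We use the following facts on elliptic curves with additive reduction; see \cite[Chapters IV--V]{Sil} and \cite[V.10]{BHPV}.
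\begin{itemize}
\item $\cE(K)$ is the product of a $\QQ$-vector space and its torsion subgroup $\Phi$. The latter is given by Table~\ref{tab:curves} and permutes the reduced components of $C_1$ simply transitively. In particular $G\subset\Phi$.
\item $\cE_{K_j}$ is semistable exactly when $d\mid j$. Otherwise it has additive reduction, with $d$ replaced by $d/\gcd(d,j)$.
\item If $C_j$ is smooth, then $\sigma$ acts on it as a group automorphism of order $d$. This happens for $d\mid j$ unless the type is $\I_r^*$ with $r\ge1$.
\item In type $\I_r^*$ with $r\ge1$, $\cE$ is the quadratic twist of the Tate curve with period $t^r$, for a suitable choice of $t$. For odd $j$, the curve $C_j$ has type $\I_{jr}^*$, and $Z_j$ is the minimal resolution of $Z_{2j}/\sigma^j$.
\end{itemize}
In the last case let $j$ be even and $u=t^{1/j}$. Then $\cE(K_j)=K_j^\times/u^{jr\ZZ}$, and $\sigma$ acts by the field automorphism followed by inversion. Write $(i,c)\in\ZZ/jr\times\GG_m$ for the reduction of $cu^i$ to $C_j$. For a primitive $j$-th root of unity $\zeta$, we obtain
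\begin{equation}\label{eq:tate}
\sigma(i,c)=(-i,\zeta^{-i}c^{-1}).
\end{equation}

\subsection{The case $d\mid m$}
Here $F\cong(C\times A)/H$, by Theorem~\ref{thm:product}(3).

If $C$ is smooth, the translations in $H$ form a subgroup with quotient $\ZZ/d$. Dividing by this subgroup first, we get type $\I_0^+$.

Otherwise $\cE$ has type $\I_r^*$ with $r\ge1$. Write $m=2k$ and $R=kr$, so that $C$ has type $\I_{2R}$. Let $(e,\varepsilon)$ be the reduction of $\beta$. By \eqref{eq:tate},
\[\theta(i,c)=(e-i,\varepsilon\zeta^{-i}c^{-1}),\quad\theta^2(i,c)=(i,\zeta^{2i-e}c),\quad\theta^m(i,c)=(i,(-1)^ec).\]
Since $\theta^2$ fixes the nodes, $\langle\tilde\varphi^2\rangle$ acts freely on $A$. So $(C\times A)/\tilde\varphi^2$ is a cycle of length $2R$. Its $i$-th bundle depends only on $\zeta^{2i}$, so it has type $\I_{2R}^k$. The free involution induced by $\tilde\varphi$ takes $E_i$ to $E_{e-i}$. After renumbering, this is $E_{-i}$ for even $e$ and $E_{1-i}$ for odd $e$.

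The remaining group is $H/\langle\tilde\varphi\rangle=G/\langle ma\rangle$. Torsion points of $\cE$ act faithfully on $C$, so the formula for $\theta^m$ determines $ma$. For even $e$ we have $ma=0$, which gives type $\I_R^+/|G|$. For odd $e$ the point $ma$ has order $2$, which gives $\I_R^-$ or $\I_R^-/2$.

\subsection{The case $d\nmid m$}
Now $C$ is unstable and $\cE(K_m)=\Phi_m\times U$, with $\Phi_m$ finite and $U$ a $\QQ$-vector space. Note that $\Phi_m^\sigma=\Phi$.

Conjugating $\theta$ by a translation changes $\beta$ by an element of $(\sigma-1)\cE(K_m)$. Multiplying $\tilde\varphi$ by an element of $G$ changes $\beta$ by that element. Neither operation changes the quotient. The norm $\sum_{i<m}\sigma^i\beta=ma$ is torsion and $H^1(\mu_m,U)=0$, so we may assume $\beta\in\Phi_m$. Then $\theta$ permutes the reduced components of $C$ by the map $x\mapsto\sigma x+\beta$ of $\Phi_m$.

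Suppose that we can arrange $\beta=0$. Then $ma=0$ and $H=\mu_m\times G$. The group $\mu_m$ is faithful on $A$, because it fixes the origin of $C$ and acts freely on the product. It is faithful on $C$, because its nontrivial elements have regular fixed schemes in $Z_m$, while $C$ is singular.

\smallskip
\emph{(a) $\gcd(d,m)=1$.} The invariant $d$ is unchanged over $K_m$, so $\Phi_m=\Phi$ by Table~\ref{tab:curves}. The order of this group is prime to $m$, and $m\beta\in G$. Hence $\beta\in G$, and we can arrange $\beta=0$. Now $\sigma$ preserves every reduced component of $C$. By inspection of Kodaira's diagrams, it preserves every component. For $m=1$ this gives Theorem~\ref{thm:main}(2). For $m>1$ it gives the last four rows of Table~\ref{tab:multiple}.

Suppose that $C$ has type $\I_R^*$ with $R=mr\ge1$. Its double components are the images of the components $0,\dots,R$ of $C_{2m}$, and the inner ones are isomorphic images. As $m$ is odd, $\sigma^2$ generates $\Gal(K_m/K)$. By \eqref{eq:tate} with $j=2m$, it acts on the $i$-th component by $\zeta^{2i}$, where $\zeta^2$ has order $m$. This action is trivial for $i=0,R$. Hence $E_i=\PP(\cO\oplus M^i)$ for a line bundle $M$ of order $m$ on $A/\mu_m$. Two such bundles are isomorphic exactly when $M^i\cong M^{\pm j}$, that is, when $i\equiv\pm j\pmod m$.

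\smallskip
\emph{(b) $d=6$ and $\gcd(d,m)=2$ or $3$.} Here $\Phi=G=0$. So $\sigma-1$ is invertible on $\Phi_m$, and we can arrange $\beta=0$. If $m\equiv3\pmod6$, then $C$ has type $\I_0^*$ and $\sigma$ cycles the nonzero elements of $\Phi_m=(\ZZ/2)^2$. This is $\I_0^*$-c. If $m\equiv\pm2\pmod6$, then $C$ has type $\IV$ or $\IV^*$ and $\sigma=-1$ on $\Phi_m=\ZZ/3$. This is $\IV$-a or $\IV^*$-a.

\smallskip
\emph{(c) $d=4$ and $m\equiv2\pmod4$.} Here $C$ has type $\I_0^*$. On $\Phi_m=(\ZZ/2)^2$, the map $\sigma$ fixes $\Phi=\{0,g\}$ and exchanges the other two elements. So $(\sigma-1)\Phi_m=\Phi$.

If $\beta\in\Phi$, we can arrange $\beta=0$. For $G=0$ this is $\I_0^*$-a. For $G=\Phi$ it is $\I_0^*$-a$/2$, with second generator $g\tilde\varphi^{m/2}$.

If $\beta\notin\Phi$, then $\beta+\sigma\beta=g$. So $\theta$ induces a $4$-cycle, and $ma=\frac m2g=g$. Hence $G=\Phi$ and $H\cong\mu_{2m}$. This is $\I_0^*$-b.

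\smallskip
These cases are exhaustive. Together with Theorems~\ref{thm:semi} and~\ref{thm:product}, they prove Theorem~\ref{thm:main}.\qed

\section{Examples}\label{sec:examples}

\begin{example}[Realizing the types]\label{ex:all}
Product quotients of the following kind are used in \cite[\S8]{Kim}. Take an elliptic curve $\cE$ over $K$, a finite group $G\subset\cE(K)$, and $\theta=\tau_\beta\sigma$ acting on $Z_m$ with $\theta^m\in G$. Embed $H=\langle G,\theta\rangle$ in an abelian variety $A$ of dimension $n-1$. Then $(Z_m\times A)/H\to S$ is minimal, with central fiber $m\cdot(C_m\times A)/H$. Its generic fiber is a torsor under $(\cE\times A_K)/G$, so it is $\delta$-regular.

The choice $\beta=0$ gives all types except three. For $\I_0^*$-b, take $\beta$ as in (c) above. For $\I_R^-$, take $\beta=u$ and let $G$ contain $-1$. For $\I_{kr}^k$, take the Tate curve with period $t^r$, $G=0$ and $\beta=cu^{kr}$, with $c\in\kk^\times$ chosen so that $\theta^m=1$. Here $u=t^{1/m}$.

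The group $H$ has at most three generators, so every entry of the tables occurs for $n\ge3$. For $n=2$ the construction gives every entry except $\I_0^+$ and $\I_R^+/4$ with $G=(\ZZ/2)^2$.
\end{example}

\begin{example}[An unstable fiber that is not a product quotient]\label{ex:cusp}
Consider the family of projective genus two curves
\[y^2=(x^3+t)(x^3-1).\]
Its total space is regular. Its central fiber is integral with one cusp, and the normalization is an elliptic curve $E$ with a point $p$ over the cusp. The N\'eron model $P$ of the Jacobian is therefore the relative $\Pic^0$ \cite[9.5, Theorem~1]{BLR}. So $P_s$ is the generalized Jacobian of $E$ with modulus $2p$, an extension of $E$ by $\GG_a$.

It is classical that this extension does not split. Indeed, the Abel--Jacobi map $E\setminus\{p\}\to P_s$ identifies the invariant $1$-forms with $H^0(E,\Omega^1_E(2p))$ \cite[V.10]{Ser}. A nonzero homomorphism $P_s\to\GG_a$ would thus give a function on $E$ with a single simple pole, which is impossible.

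The minimal model $Y_1$ is $\delta$-regular and unstable. The smooth locus $P_s$ of its central fiber contains no complete curve, since such a curve would split the extension. The smooth locus of $(C\times A)/G$ always contains one. So $Y_{1,s}$ is not isomorphic to any $(C\times A)/G$. Multiplying by an abelian variety gives non-split examples for all $n\ge2$.
\end{example}

\begin{example}[The action of $\mu_m$ is needed]\label{ex:twist}
In Example~\ref{ex:all}, take $\cE:y^2=x^3+t^5$, $m=5$, $G=0$ and $\beta=0$. With $t=u^5$, $x=u^8x'$ and $y=u^{12}y'$, the surface $Z_5$ is $y'^2=x'^3+u$, and
\[\sigma(x',y',u)=(\zeta^2x',\zeta^3y',\zeta u).\]
The scheme $F=(C_5\times A)/\mu_5$ is integral with cuspidal singularities, so it falls in the case $(\II,\dots)$. Since $\sigma$ multiplies $dx'/y'$ by $\zeta^{-1}$, we have $H^0(F,\omega_F)=0$. Every non-multiple fiber has trivial dualizing sheaf by \eqref{eq:c}. Hence $F$ is not isomorphic to a non-multiple fiber.
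\end{example}

\appendix
\section{Auxiliary results}

Both lemmas are classical. The first is the formal Frobenius theorem, in a form that goes back to Zariski. The second is a case of the Nishi--Matsumura theorem; compare \cite{Bri}.

\begin{lemma}\label{lem:slice}
Let $\cO$ be a $\QQ$-algebra with commuting derivations $\partial_1,\dots,\partial_e$. Suppose that $\cO$ is complete and separated for an ideal $(y)=(y_1,\dots,y_e)$, and that the matrix $(\partial_iy_l)$ is invertible. Then $B=\cO^\partial$ maps isomorphically onto $\cO/(y)$, and $\cO=B[[y]]$. After changing the generators of $(y)$, we have $\partial_i=\partial/\partial y_i$.
\end{lemma}
\begin{proof}
Put $\bar\cO=\cO/(y)$. The Taylor map
\[\cO\to\bar\cO[[v_1,\dots,v_e]],\qquad g\mapsto\sum_\alpha\overline{\partial^\alpha g}\;v^\alpha/\alpha!\]
is a ring homomorphism carrying $\partial_i$ to $\partial/\partial v_i$. The images of the $y_l$ have no constant term, and their linear terms form a basis. So the composite
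\[\bar\cO[Y_1,\dots,Y_e]\twoheadrightarrow\operatorname{gr}_{(y)}\cO\to\bar\cO[v_1,\dots,v_e]\]
is bijective. The Taylor map is thus bijective on graded rings, and so is an isomorphism. All claims follow.
\end{proof}

\begin{lemma}\label{lem:induce}
Let an abelian variety $A$ act with finite stabilizers on a connected projective $\kk$-scheme $M$.
\begin{enumerate}
\item There is an equivariant morphism $q:M\to A/\Lambda$ with $\Lambda$ finite. It can be chosen invariant under a given automorphism of finite order that commutes with $A$.
\item Let $q$ be any such morphism, $D$ a connected component of a fiber, and $G\subset\Lambda$ the stabilizer of $D$. Then $(x,y)\mapsto(-y)\cdot x$ induces an isomorphism $(D\times A)/G\cong M$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose an ample line bundle on $M$ whose class is invariant under the automorphism. Its pullback by the action $A\times M\to M$ defines an equivariant morphism $M\to\Pic_A$, invariant under the automorphism. The image lies in a single component, which consists of ample classes. The group $A$ acts transitively on that component with finite stabilizer $\Lambda$. This proves (1).

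For (2), the action identifies $M\times_{A/\Lambda}A$ with the product of a fiber and $A$. So $M$ is the quotient of this product by $\Lambda$. As $M$ is connected, $\Lambda$ permutes the connected components of the fiber transitively.
\end{proof}

\end{document}
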